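\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Complete classification of the exceptional points of the imaginary Stark ladder of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An array of potential wells with linearly varying loss is modeled at low energy by a tight-binding chain with hopping $J$ and imaginary tilt $F$. We determine the number, order and type of all exceptional points (EPs) of this chain for every length $N$. There are exactly $\lfloor N/4\rfloor$ pairs of second-order EPs at nonzero real energies, and as many at nonzero imaginary energies. The only other EP lies at zero energy. It is of second order for $N\equiv2$, of third order for $N\equiv3\pmod 4$, and absent otherwise. The real phase is never re-entered as $F$ grows. All EPs on the imaginary axis belong to scale-free families, which converge monotonically along even and odd $N$ at a factorial rate that we compute. In particular, the transition reported at $F/J\approx1.577$ lies between $1+1/\sqrt3$ and $\sqrt{5/2}$ for every $N\ge4$, although no two lengths share the same value. The classification also fixes which power laws the Dirac probability can follow.
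\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian Hamiltonian with parity-time ($\mathcal{PT}$) symmetry can have a real spectrum when gain and loss are weak \cite{Bender}. Its levels leave the real axis at exceptional points, where eigenvalues and eigenvectors merge \cite{Heiss}. An EP of order $p$, or EP$p$, carries a Jordan block of size $p$ and contributes a polynomial factor to the time evolution. The list of EPs of a model therefore governs both its spectral phases and its critical dynamics.

A basic lattice example is the Stark ladder with an imaginary field. Zhang and Chen \cite{ZC} proposed a dissipative realization. They found numerically a real-to-complex transition, followed by a size-insensitive transition to an imaginary spectrum. Wang, Wang and Zhang \cite{WWZ} obtained the same chain as the effective model of a continuous multiwell system. They solved the case $N=5$, observed an EP3 for $N=7$ and $15$, and argued from Bessel asymptotics that an EP2 at $F/J\approx1.577$ is scale-free, that is, independent of $N$. For the half-infinite chain, Teretenkov and Lychkovskiy \cite{TL} used numerics and earlier work on Bessel zeros to identify a sequence of EPs near $F/J=\pi/2k$, the first at $1.5775$. Blaschke and \v{S}tampach \cite{BS} derived the limiting eigenvalue distribution for $N\to\infty$ at fixed $NF/J$, in the language of Lommel polynomials. These results leave open how many EPs a given chain has, which orders occur, and whether levels can merge away from the two axes.

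The corresponding questions are settled for an imaginary linear potential in a box without a lattice. Shkalikov and Tumanov \cite{ST} proved that its levels collide only in pairs, only on the real axis, and never return to it. Their proof rests on the Airy equation, in which an energy derivative is also a position derivative and can be evaluated through a Wronskian. On a lattice the energy enters through the order of a Bessel function, and this tool is lost. The lattice also has imaginary-axis EPs and EP3s, which are absent in the box.

In this work we classify the EPs of the chain for all $N\ge2$ and all real nonzero $J$ and $F$. The main step is to show that every multiple level is a zero of one function of the squared energy that maps the upper half-plane into itself. This confines the EPs to the axes, bounds their order, and fixes the direction of each collision, after which they can be counted. We then prove a precise form of the scale-free property and find the long-time growth of the probability. All results concern the tight-binding Hamiltonian; the accuracy of the reduction from the continuous model is not examined.

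Section \ref{sec:model} sets up the secular equation, and Sec.~\ref{sec:class} contains the classification. Scale-free EPs are treated in Sec.~\ref{sec:free} and the dynamics in Sec.~\ref{sec:dyn}. Section \ref{sec:sum} summarizes the results. Two appendices supply the Bessel identities and the estimates.

\section{Effective Hamiltonian and secular equation}
\label{sec:model}

We consider the single-particle Hamiltonian
\begin{equation}
h=J\sum_{j=1}^{N-1}\big(|j+1\rangle\langle j|+\mathrm{h.c.}\big)+iF\sum_{j=1}^{N}(j-a)|j\rangle\langle j|,\qquad a=\frac{N+1}{2}.
\end{equation}
Unitary transformations change the signs of $J$ and $F$, so we take both positive and keep $J$ fixed. An eigenvector is determined by its first component, and hence each eigenvalue has a single Jordan block. An EP$p$ is therefore a point $(F,E)$ at which $E$ has algebraic multiplicity $p\ge2$.

We use the variables
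\begin{equation}
x=\frac{2J}{F},\quad E=iF\lambda,\quad u=\lambda^2,\quad \nu=a-\lambda,\quad \mu=a+\lambda,\quad \sigma=(-1)^N,\quad m=\lfloor N/2\rfloor .
\end{equation}
The polynomial $D=\det[\lambda-h/(iF)]$ has real coefficients, and reflecting the chain gives $D(-\lambda)=\sigma D(\lambda)$. Thus
\begin{equation}
D=\lambda^{N-2m}Q(u,x),\label{Q}
\end{equation}
where $Q$ is a real polynomial, monic of degree $m$ in $u$. A root $u<0$ represents two real energies $\pm E$, and a root $u>0$ two imaginary ones. The expectation value of $h$ in an eigenstate shows that $|\mathrm{Re}\,\lambda|\le a-1$. Every root therefore has $\mathrm{Re}\,\nu\ge1$ and $\mathrm{Re}\,\mu\ge1$.

Let $I_\nu$ and $K_\nu$ be the modified Bessel functions of argument $x$, and define
\begin{equation}
R_\nu=\frac{\pi I_\nu}{K_\nu},\qquad \ell(\nu)=-\partial_\nu\ln R_\nu,\qquad M(\nu)=I_\nu K_\nu\,[\ell(\nu)+\pi\cot\pi\nu].\label{defs}
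\end{equation}
Appendix \ref{app:A} proves the following properties for every $x>0$.

(a) $K_\nu=K_0\prod_{n}(1+\nu^2/\omega_n^2)$ with $\omega_n>0$. In particular, $K_\nu\ne0$ for $\mathrm{Re}\,\nu>0$, and $\partial_\nu K_\nu>0$ for $\nu>0$.

(b) $x\partial_xR_\nu=\pi/K_\nu^2$. For $\nu>0$, the function $R_\nu$ is positive and tends to zero as $x\to0$, while $\ell(\nu)$ is positive and strictly increasing.

(c) $M$ is an odd meromorphic function with the expansion
\begin{equation}
M(\nu)=\frac{I_0K_0}{\nu}+\sum_{n\ge1}I_nK_n\Big(\frac1{\nu-n}+\frac1{\nu+n}\Big).\label{M}
\end{equation}

The same appendix brings the classical Lommel expression for the determinant to the form
\begin{equation}
D=\frac{x}{\pi}\Big(\frac x2\Big)^NK_\nu K_\mu\,\big[R_\nu+\sigma R_\mu+2\sin\pi\nu\big].\label{D}
\end{equation}
Since $\sin\pi\mu=\sigma\sin\pi\nu$, division of the bracket by $\sin\pi\nu$ gives
\begin{equation}
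\Omega(u,x)=2+\frac{R_\nu}{\sin\pi\nu}+\frac{R_\mu}{\sin\pi\mu},
\end{equation}
which is even in $\lambda$ and hence a function of $u$.

This division loses no information about $Q$. At a root $\lambda\ne0$ the order $\nu$ is not an integer, because (b) would then make the bracket $R_\nu+\sigma R_\mu$ nonzero. At $\lambda=0$ the sine is nonzero for even $N$, and for odd $N$ its simple zero cancels the factor $\lambda$ in Eq.~(\ref{Q}). Near every root, then, $\Omega$ equals $Q$ times a nonvanishing analytic function of $(u,x)$.

\section{Classification of the coalescing states}
\label{sec:class}

We begin with the derivatives of $\Omega$. Introduce
\begin{equation}
B=\sigma\frac{K_\nu^2}{K_\mu^2},\qquad G=\frac{M(\lambda+a)}{M(\lambda-a)}=-\frac{M(\mu)}{M(\nu)},\qquad A=\frac{M(\nu)+M(\mu)}{2}.
\end{equation}
Equation (\ref{defs}) and property (b) give
\begin{equation}
\partial_\lambda\Omega=\frac{\pi\,[M(\nu)-BM(\mu)]}{K_\nu^2\sin\pi\nu},\qquad
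x\partial_x\Omega=\frac{\pi\,(1+B)}{K_\nu^2\sin\pi\nu}.\label{der}
\end{equation}
Using $M(\nu)-BM(\mu)=M(\nu)(1+BG)$ and $2A=M(\nu)(1-G)$, we obtain an identity of meromorphic functions,
\begin{equation}
\partial_u\Omega=\frac{AZ}{2u}\,x\partial_x\Omega,\qquad Z=\lambda(W+T),\qquad W=\frac{1+G}{1-G},\qquad T=\frac{1-B}{1+B}.\label{master}
\end{equation}
Both $G$ and $B$ go over into their reciprocals under $\lambda\to-\lambda$. Hence $W$ and $T$ are odd, and $Z$ is a function of $u$.

\subsection{A half-plane property of $Z$}

By Eq.~(\ref{M}), $\mathrm{Im}\,M<0$ in the upper half-plane. On each interval $(n,n+1)$ with $n\in\mathbb Z$, the function $M$ decreases from $+\infty$ to $-\infty$, so it has one zero $n+\delta_n$ there. For $n\ge0$ this zero satisfies
\begin{equation}
-\pi\cot\pi\delta_n=\ell(n+\delta_n).
\end{equation}
Because $\ell$ is positive and strictly increasing, $1/2<\delta_0<\delta_1<\cdots<1$. Oddness gives $\delta_{-n-1}=1-\delta_n$. The sequence $\delta_n$ is therefore strictly increasing on all of $\mathbb Z$.

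As $2a=N+1$ is an integer, $M(\lambda-a)$ and $M(\lambda+a)$ have the same poles. Between the poles $n+a$ and $n+a+1$, the first function turns negative at $n+a+\delta_n$. The second does so strictly later, at $n+a+\delta_{n+N+1}$. In particular, they have no common zero.

Choose $\arg M\in(-\pi,0)$ in the upper half-plane. Then $\arg M(\lambda+a)-\arg M(\lambda-a)$ is a bounded harmonic function. Apart from isolated points, its boundary value is $\pi$ between each such pair of zeros and $0$ elsewhere. By the Poisson formula it lies strictly between $0$ and $\pi$. Consequently,
\begin{equation}
\mathrm{Im}\,G>0\quad\text{and}\quad\mathrm{Im}\,W>0\qquad(\mathrm{Im}\,\lambda>0).\label{G}
\end{equation}
For $\mathrm{Re}\,\lambda>0$ and real $\omega$ we have $|a-\lambda+i\omega|<|a+\lambda-i\omega|$. Applying this to each factor in (a) gives
\begin{equation}
|B|<1\quad\text{and}\quad\mathrm{Re}\,T>0\qquad(\mathrm{Re}\,\lambda>0).\label{B}
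\end{equation}

We now use Chebotarev's theorem \cite{Levin}. A meromorphic function that is real on the real axis and maps the upper half-plane into itself has the form $c'+c\lambda-c_0/\lambda+\sum_nc_n[(t_n-\lambda)^{-1}-t_n^{-1}]$, with $c'$ and $t_n$ real and $c,c_0,c_n\ge0$. The theorem applies to the odd functions $W(\lambda)$ and $iT(-i\lambda)$. Pairing opposite poles yields
\begin{equation}
\lambda W=cu-c_0+\sum_n\frac{2c_nu}{t_n^2-u},\qquad
\lambda T=du+d_0+\sum_n\frac{2d_nu}{\tau_n^2+u},
\end{equation}
with nonnegative coefficients and $t_n,\tau_n>0$. Each nonconstant term has positive imaginary part for $\mathrm{Im}\,u>0$ and positive derivative on the real axis. At least one such term is present, since $W=1$ at infinitely many points. We conclude that $Z$ is regular at $u=0$ and that
\begin{equation}
Z(u)\ne0\ \text{ for nonreal }u,\qquad Z'(u)>0\ \text{ at every real regular point}.\label{Z}
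\end{equation}

\subsection{Collisions at nonzero energy}

Let $u_0\ne0$ be a multiple root of $Q$ at $x=x_0$. Choose its square root $\lambda$ either with positive real part or on the positive imaginary axis. By Eq.~(\ref{der}),
\begin{equation}
M(\nu)=BM(\mu).\label{EP}
\end{equation}
Both sides are finite because $\sin\pi\nu\neq0$. Both are nonzero because $B\ne0$ and the two $M$ functions have no common zero.

Moreover, $B\ne-1$. For $\mathrm{Re}\,\lambda>0$ this follows from Eq.~(\ref{B}). On the imaginary axis, $B=-1$ would force $G=1$, contradicting Eq.~(\ref{G}). Therefore $\partial_x\Omega\ne0$ and $2A=(1+B)M(\mu)\ne0$.

Equation (\ref{master}) now shows that $Z(u_0)=0$. By Eq.~(\ref{Z}), $u_0$ is real and the zero of $\partial_u\Omega$ is simple. Thus $u_0$ is exactly a double root. Expanding $\Omega$ about it, we find that the two nearby roots satisfy
\begin{equation}
(u-u_0)^2=-\frac{4u_0}{A\,Z'(u_0)}\,\frac{x-x_0}{x_0}\,[1+o(1)].\label{fold}
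\end{equation}

It remains to find the sign of $A$. If $u_0<0$, then $M(\nu)=\overline{M(\mu)}$, so $A=\mathrm{Re}\,M(\mu)$ and
\begin{equation}
\mathrm{Im}\,G=-\frac{2A\,\mathrm{Im}\,M(\mu)}{|M(\mu)|^2}.
\end{equation}
Since $\mathrm{Im}\,G>0$ and $\mathrm{Im}\,M(\mu)<0$, we get $A>0$.

If $u_0>0$, then $0<\nu<\mu$. With $\beta(\nu)=\ell(\nu)+\pi\cot\pi\nu$, Eq.~(\ref{EP}) reads $R_\nu\beta(\nu)=\sigma R_\mu\beta(\mu)$. From $R_\nu>R_\mu$ we obtain $|\beta(\nu)|<|\beta(\mu)|$. The cotangents cancel in the sum $\beta(\nu)+\beta(\mu)=\ell(\nu)+\ell(\mu)$, which is positive, so $\beta(\mu)>0$. Hence $M(\mu)>0$, and $|B|<1$ again gives $A>0$.

The direction of every collision is now fixed by Eq.~(\ref{fold}). As $x$ increases, a collision at $u_0>0$ turns two positive roots into a conjugate pair. A collision at $u_0<0$ turns a conjugate pair into two negative roots.

\subsection{Collisions at zero energy}

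Letting $\lambda\to0$ in Eqs.~(\ref{defs}) and (\ref{der}) gives
\begin{equation}
\begin{aligned}
N\text{ even}:&\quad x\partial_x\Omega=\frac{2\pi}{K_a^2\sin\pi a},&\quad A&=I_aK_a\,\ell(a),\\
N\text{ odd}:&\quad x\partial_x\Omega=-\frac{4\,\partial_aK_a}{K_a^3\cos\pi a},&\quad A&=2I_a\,\partial_aK_a .
\end{aligned}\label{zero}
\end{equation}
In both cases $A>0$ and $\Omega(0,x)$ is strictly monotone in $x$. Hence $u=0$ is a root for at most one $x$.

Since $\partial_u\Omega$ is regular at $u=0$, Eq.~(\ref{master}) requires $Z(0)=0$, and it reduces to $\partial_u\Omega=\frac12AZ'(0)\,x\partial_x\Omega\ne0$. A root of $Q$ at $u=0$ is thus simple, and it moves with velocity
\begin{equation}
\frac{du}{dx}=-\frac{2}{xAZ'(0)}<0.
\end{equation}
By Eq.~(\ref{Q}), this crossing is an EP2 for even $N$ and an EP3 for odd $N$.

\subsection{The number of EPs}

At $x=0$ the roots of $Q$ are the distinct positive numbers $(j-a)^2$, $j=1,\dots,m$. The discriminant of $Q$ is therefore a nonzero polynomial in $x$, and there are finitely many collisions. As $x\to\infty$ the spectrum tends to that of the Hermitian chain, so the values $u/x^2$ tend to the distinct negative numbers $-\cos^2[j\pi/(N+1)]$. Since $Q$ is real, all its roots are negative for large $x$.

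Let $n_+$, $n_-$ and $n_0$ count the collisions at $u>0$, the collisions at $u<0$, and the crossings of zero. Away from these events, real roots stay real and keep their sign. The number of positive roots falls from $m$ to $0$, and the number of negative roots rises from $0$ to $m$. With the directions established above,
\begin{equation}
m=2n_++n_0=2n_-+n_0,\qquad n_0\le1 .
\end{equation}
Hence $n_\pm=\lfloor m/2\rfloor=\lfloor N/4\rfloor$, and $n_0=1$ exactly when $m$ is odd. This proves our main result.

\medskip\noindent\textbf{Classification.} \emph{For every $N\ge2$, as $F$ runs over $(0,\infty)$:}

(i) \emph{There are exactly $\lfloor N/4\rfloor$ pairs $(F,\pm E)$ of EPs with real $E\ne0$, and exactly $\lfloor N/4\rfloor$ pairs with imaginary $E\ne0$. All are EP2s.}

(ii) \emph{At $E=0$ there is exactly one EP2 if $N\equiv2\pmod4$, exactly one EP3 if $N\equiv3\pmod4$, and no EP otherwise.}

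(iii) \emph{There are no other EPs. Every eigenvalue off the two axes is simple, and no EP has order four or higher.}

(iv) \emph{Counted with multiplicity, the number of nonzero real levels never increases with $F$, and the number of nonzero imaginary levels never decreases. Let $F_{c_1}$ and $F_{c_2}$ be the smallest and largest EP fields. The spectrum is real if and only if $F\le F_{c_1}$, and imaginary if and only if $F\ge F_{c_2}$.}
\medskip

The EP3s seen at $N=7$ and $15$ in Ref.~\cite{WWZ} are instances of (ii). Statement (iv) extends to all lengths the sequence of phases found there for $N=5$.

\section{Families of scale-free EPs}
\label{sec:free}

We now locate the $n_++n_0=\lfloor(N+2)/4\rfloor$ events with $u\ge0$. For $1\le k\le\lfloor(N+2)/4\rfloor$, define the interval $\mathcal C_k=(2k-1,2k)$ if $N\ge4k$, and $\mathcal C_k=(2k-1,a]$ if $N=4k-2$ or $4k-1$. For $\nu\in\mathcal C_k$ the secular equation is $g_N=1$, where
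\begin{equation}
g_N(\nu,x)=1-\frac\Omega2=\frac{R_\nu+\sigma R_{N+1-\nu}}{2|\sin\pi\nu|}.\label{g}
\end{equation}
At the endpoint $\nu=a$ this means $g_N=R_a$ for $N=4k-2$, and $g_N=R_a\ell(a)/\pi$ for $N=4k-1$.

The function $g_N$ is positive and diverges at the excluded ends of $\mathcal C_k$. By Eqs.~(\ref{der}), (\ref{B}) and (\ref{zero}) it increases strictly with $x$. Its minimum over $\mathcal C_k$ is thus a continuous, strictly increasing function of $x$. This minimum tends to zero as $x\to0$. It exceeds $1$ for large $x$, since there is then no root $u\ge0$. It therefore equals $1$ at exactly one value
\begin{equation}
x_k^{(N)}=2J/F_k^{(N)} .
\end{equation}
A minimizer $\nu_k^{(N)}$ at this value is either a multiple root or the point $u=0$, so it is an EP. There are as many intervals as events with $u\ge0$. Each interval therefore contains exactly one, and these are all the EPs on the imaginary axis. Their energies are $\pm iF_k^{(N)}(a-\nu_k^{(N)})$.

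The same construction applies to $g_\infty=R_\nu/(2|\sin\pi\nu|)$ on $(2k-1,2k)$, whose minimum diverges as $x\to\infty$ because $R_{2k}$ does. Since $\partial_\nu\ln g_\infty=-M/(I_\nu K_\nu)$, the minimum is unique and nondegenerate. We denote the resulting point by $(\nu_k,x_k)$ and put $F_k^{(\infty)}=2J/x_k$. By Eq.~(\ref{refl}) below, it is the unique solution of
\begin{equation}
I_{-\nu}(x)=\partial_\nu I_{-\nu}(x)=0,\qquad 2k-1<\nu<2k,\quad x>0.
\end{equation}
These are the conditions for the half-infinite chain \cite{TL,WWZ}.

Different lengths can now be compared directly, because $R_{N+1-\nu}$ decreases strictly with $N$. Equation (\ref{g}) gives $g_N>g_{N+2}>g_\infty$ on $\mathcal C_k$ for even $N$, and $g_N<g_{N+2}<g_\infty$ on $(2k-1,2k)$ for odd $N$. Taking minima, we obtain for every $k\ge1$
\begin{equation}
F_k^{(4k-1)}<F_k^{(4k+1)}<F_k^{(4k+3)}<\cdots<F_k^{(\infty)}<\cdots<F_k^{(4k+2)}<F_k^{(4k)}<F_k^{(4k-2)} .\label{chain}
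\end{equation}
The zero-energy EP3 and EP2 are the two extreme members of the $k$th family.

Appendix \ref{app:B} shows that $F_1^{(N)}>F_2^{(N)}>\cdots$ at each length, so that $F_{c_2}=F_1^{(N)}$. Put $s=J^2/F^2$. Direct expansion gives $Q=v^2+(3s-2)v+s^2$ with $v=u-1/4$ for $N=4$, and $Q=v^2+(4s-3)v+3s^2$ with $v=u-1$ for $N=5$. The discriminants first vanish at $s=2/5$ and $s=3/(4+2\sqrt3)$, respectively. Hence
\begin{equation}
1+\frac1{\sqrt3}\ \le\ \frac{F_{c_2}}{J}\ \le\ \sqrt{\frac52}\qquad\text{for all }N\ge4,
\end{equation}
with equality on the left only for $N=5$ and on the right only for $N=4$. The scale-free EP of Ref.~\cite{WWZ} is thus confined to the window from $1.5773$ to $1.5812$. By Eq.~(\ref{chain}), however, it takes a different value at every length.

The remaining size dependence is derived in Appendix \ref{app:B}. For fixed $k$ and $N\to\infty$,
\begin{equation}
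\frac{F_k^{(N)}}{F_k^{(\infty)}}-1=(-1)^N\,\frac{2K_{\nu_k}(x_k)^2\,(x_k/2)^{2(N+1-\nu_k)}}{\Gamma(N+1-\nu_k)\,\Gamma(N+2-\nu_k)}\,\big[1+O(N^{-1})\big].\label{rate}
\end{equation}
Every family is therefore scale-free up to a correction smaller than any exponential in $N$. For $k\to\infty$, uniformly in $N\ge4k-2$, the same appendix gives
\begin{equation}
\frac{kF_k^{(N)}}{J}\to\frac1{\zeta_0}\approx1.509,\label{largek}
\end{equation}
where $\zeta_0$ is the positive zero of $\eta(\zeta)=\sqrt{1+\zeta^2}+\ln[\zeta/(1+\sqrt{1+\zeta^2})]$. This replaces the empirical constant $\pi/2$ of Ref.~\cite{TL} and places the EP3 at $F/J\sim4/(\zeta_0N)$. The same constant marks the change of shape of the limiting spectrum in Ref.~\cite{BS}.

\section{Dynamics at the EPs}
\label{sec:dyn}

Let $P(t)=\|e^{-iht}|1\rangle\|^2$ be the Dirac probability of a particle injected at the end of the chain. Every site state is a polynomial in $h$ applied to $|1\rangle$, so $P(t)$ is comparable to $\|e^{-iht}\|^2$. The Jordan decomposition then gives
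\begin{equation}
P(t)\asymp t^{2p-2}e^{2\Lambda t}\qquad(t\ge1).
\end{equation}
Here $\Lambda=\max\mathrm{Im}\,E$, and $p$ is the largest multiplicity of a level with $\mathrm{Im}\,E=\Lambda$. The symbol $\asymp$ means that the ratio lies between positive constants independent of $t$. Because the spectrum is symmetric, $\Lambda>0$ whenever it is not real.

Appendix \ref{app:B} shows that $\mathrm{tr}\,h^2<0$ at the EP3 for $N\ge7$, so the spectrum there is not real. Together with the classification, this leaves three regimes.

(i) For $F<F_{c_1}$, $P(t)$ is bounded.

(ii) At $F=F_{c_1}$, $P(t)\asymp t^2$. The only exception is $N=3$, for which $P(t)\asymp t^4$.

(iii) For every $F>F_{c_1}$, $P(t)$ grows exponentially.

In a chain with $N>3$, a pure $t^4$ law thus requires a specially prepared state with no component along the growing modes. Such a state exists exactly when $N=4k-1$ and $F=F_k^{(4k-1)}$; the last vector of the Jordan chain is an example. No length, field or initial state produces a pure power law faster than $t^4$.

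Finally, we locate the critical field in (ii) for long chains. Theorem 1 of Ref.~\cite{ST} concerns the problem $-y''+i\varepsilon\xi y=zy$ on $-1\le\xi\le1$ with $y(\pm1)=0$. All its eigenvalues are real and simple for $0<\varepsilon<\varepsilon_1$, and some are nonreal for $\varepsilon>\varepsilon_1$. Here $\varepsilon_1=(\sqrt3|\alpha_1|/2)^3\approx12.3$, and $\alpha_1$ is the first nonzero root of $\mathrm{Bi}-\sqrt3\,\mathrm{Ai}$ on the ray of argument $\pi/3$. In Appendix \ref{app:B} we combine this with statement (iv) of the classification to obtain
\begin{equation}
\lim_{N\to\infty}N^3F_{c_1}/J=8\varepsilon_1.\label{PT}
\end{equation}
The asymptotic exponent of the $\mathcal{PT}$ threshold is therefore $3$, rather than the value near $0.94$ fitted in Ref.~\cite{ZC}.

\section{Summary}
\label{sec:sum}

We have classified the EPs of the imaginary Stark ladder at every length. They consist of $\lfloor N/4\rfloor$ pairs of EP2s on each axis, together with one zero-energy EP2 or EP3 when $N\equiv2$ or $3\pmod4$. Each collision has a fixed direction, which excludes re-entrant phases. The EPs on the imaginary axis form scale-free families with monotone two-sided bounds and an explicit factorial rate of convergence. For a particle injected at an end, the probability grows as a pure power at exactly one field. The classification follows from the half-plane property of a single function and needs no large-$N$ approximation.

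\appendix

\section{Bessel identities}
\label{app:A}

The standard formulas used below can be found in Chapter 10 of Ref.~\cite{DLMF}.

\emph{The determinant.} Write the leading minor of order $n-1$ of $\lambda-h/(iF)$ as $(x/2)^{n-1}y_n$. Expansion along the last row gives
\begin{equation}
y_{n+1}=\frac{2(\mu-n)}{x}\,y_n+y_{n-1},\qquad y_0=0,\quad y_1=1.
\end{equation}
Both $I_{\mu-n}$ and $(-1)^nK_{\mu-n}$ solve this recurrence, and $K_\mu I_{\mu-1}+I_\mu K_{\mu-1}=1/x$. Thus $y_n=x[K_\mu I_{\mu-n}-(-1)^nI_\mu K_{\mu-n}]$. At $n=N+1$ the order $\mu-n$ equals $-\nu$. Equation (\ref{D}) follows from $K_{-\nu}=K_\nu$ and
\begin{equation}
I_{-\nu}=I_\nu+\frac2\pi K_\nu\sin\pi\nu .\label{refl}
\end{equation}

\emph{Property (a).} This is due to P\'olya \cite{Polya}, and we recall a proof. If $K_\nu(x)=0$, then $K_\nu(e^t)$ is a Dirichlet eigenfunction of the positive operator $-d^2/dt^2+e^{2t}$ on $(\ln x,\infty)$, with eigenvalue $-\nu^2$. Hence $\nu^2<0$. The representation
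\begin{equation}
K_\nu=\int_0^\infty e^{-x\cosh t}\cosh\nu t\,dt\label{Kint}
\end{equation}
shows that $K_\nu$ is an entire function of $\nu^2$ of order $1/2$. Hadamard's theorem gives the product.

\emph{Property (b).} The Wronskian of $K_\nu$ and $I_\nu$ gives the derivative of $R_\nu$. For $\nu>0$ we have $R_\nu\to0$ as $x\to0$, so
\begin{equation}
R_\nu=\pi\int_0^x\frac{dt}{tK_\nu(t)^2},
\end{equation}
which decreases strictly with $\nu$. Next we use Neumann's formula
\begin{equation}
I_\alpha I_{\alpha'}=\frac2\pi\int_0^{\pi/2}I_{\alpha+\alpha'}(2x\cos\theta)\cos[(\alpha-\alpha')\theta]\,d\theta,\qquad\mathrm{Re}(\alpha+\alpha')>-1.\label{Neu}
\end{equation}
It yields the known inequality $I_{\nu+\delta}I_{\nu-\delta}<I_\nu^2$ for $0<\delta<\nu$, so $\ln I_\nu$ is strictly concave. By Eq.~(\ref{Kint}) and the Cauchy--Schwarz inequality, $\ln K_\nu$ is convex. Hence $\ln R_\nu$ is decreasing and strictly concave, which is the assertion about $\ell$.

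\emph{Property (c).} Set $\alpha=\nu+\delta$ and $\alpha'=-\nu+\delta$ in Eq.~(\ref{Neu}), and differentiate at $\delta=0$. Since $\partial_\alpha I_\alpha|_{\alpha=0}=-K_0$,
\begin{equation}
I_{-\nu}\,\partial_\nu I_\nu-I_\nu\,\partial_\nu(I_{-\nu})=-\frac4\pi C(\nu),\qquad C(\nu)=\int_0^{\pi/2}K_0(2x\cos\theta)\cos2\nu\theta\,d\theta .
\end{equation}
By Eq.~(\ref{refl}), $R_\nu/\sin\pi\nu=2I_\nu/(I_{-\nu}-I_\nu)$. Its $\nu$ derivative is therefore $-2\pi C/(K_\nu\sin\pi\nu)^2$. By Eq.~(\ref{defs}), the same derivative is $-\pi M/(K_\nu^2\sin\pi\nu)$. Thus $M=2C/\sin\pi\nu$.

We now use a classical device for finite cosine transforms \cite{Polya18}. The Fourier series
\begin{equation}
\frac{\pi\cos2\nu\theta}{\sin\pi\nu}=\frac1\nu+\sum_{n\ge1}(-1)^n\frac{2\nu\cos2n\theta}{\nu^2-n^2}
\end{equation}
converges uniformly on $[0,\pi/2]$, so it may be integrated term by term against the integrable kernel $K_0(2x\cos\theta)$. This gives Eq.~(\ref{M}) with coefficients $2(-1)^nC(n)/\pi$. These coefficients are the residues of $M$, which equal $I_nK_n$ by Eq.~(\ref{defs}).

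\section{Estimates and asymptotic behavior}
\label{app:B}

The Bessel recurrences give $I_{\nu-1}>(2\nu/x)I_\nu$ and $K_{\nu+1}>(2\nu/x)K_\nu$ for $\nu>0$. Since $\ell$ is increasing, it follows that
\begin{equation}
\ell(a)>\ln\frac{R_{a-1}}{R_a}>\ln\frac{4a(a-1)}{x^2}.\label{ell}
\end{equation}
We also use the power series of $I_\mu$ and the integral $K_\mu=\frac12(2/x)^\mu\int_0^\infty t^{\mu-1}e^{-t-x^2/4t}dt$. They give
\begin{equation}
R_\mu=\frac{2\pi(x/2)^{2\mu}}{\Gamma(\mu)\Gamma(\mu+1)}\,(1+\rho_\mu),\label{Rasy}
\end{equation}
where $\rho_\mu>0$ for $\mu>0$, and $\rho_\mu=O(1/\mu)$ as $\mu\to\infty$, uniformly for bounded $x$.

\emph{Ordering of the families.} Suppose that $\mathcal C_{k+1}$ exists, and set $x=x_k^{(N)}$. It suffices to find a point of $\mathcal C_{k+1}$ where $g_N<1$. For odd $N$ the numerator in Eq.~(\ref{g}) decreases with $\nu$, so $\nu_k^{(N)}+2$ is such a point.

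For even $N$, the equation $g_N(\nu_k^{(N)},x)=1$ implies $R_{2k}<2$. We claim that $R_{2k+1}<1$. If $x\le2k$, the recurrence bounds give $R_{2k+1}<R_{2k}/4$. If $x>2k$, the closed form $R_{1/2}=e^{2x}-1$ gives $R_{1/2}/R_{2k}>e^{2k}$. Since $\ell$ is increasing, $\ell(2k)>1$, and so $R_{2k+1}<R_{2k}/e$. This proves the claim. The point $\nu=2k+3/2\le a$ then has $g_N\le R_\nu<1$.

\emph{Derivation of Eq.~(\ref{rate}).} Fix $k$ and write $(\nu',x')=(\nu_k^{(N)},x_k^{(N)})$. By Eq.~(\ref{chain}), $x'$ stays in a compact subset of $(0,\infty)$. Put $f(\nu,x)=R_\nu+2\sin\pi\nu$ and $r(\nu,x)=\sigma R_{N+1-\nu}$. By Eq.~(\ref{Rasy}), $r=O(e^{-2N})$ uniformly in the region considered.

On $[2k-1,2k]$, the function $f(\cdot,x')+r(\cdot,x')$ is nonnegative and vanishes at $\nu'$. Also $f(\nu_k,x_k)=0$, and nondegeneracy gives $f(\nu,x_k)\ge c(\nu-\nu_k)^2$ for some $c>0$. Therefore
\begin{equation}
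R_{\nu'}(x')-R_{\nu'}(x_k)\le-r(\nu',x'),\qquad R_{\nu_k}(x')-R_{\nu_k}(x_k)\ge-r(\nu_k,x').\label{two}
\end{equation}
The derivative $\partial_xR_\nu$ is bounded above and below by positive constants, so $x'-x_k=O(e^{-2N})$. It follows that $f(\nu',x_k)=O(e^{-2N})$ and hence $\nu'-\nu_k=O(e^{-N})$. With these estimates, the mean value theorem and Eq.~(\ref{Rasy}) turn the two bounds (\ref{two}) into
\begin{equation}
x'-x_k=-\frac{x_kK_{\nu_k}(x_k)^2}{\pi}\,r(\nu_k,x_k)\,[1+O(N^{-1})].
\end{equation}
Equation (\ref{rate}) follows from $F_k^{(N)}/F_k^{(\infty)}=x_k/x'$.

\emph{Derivation of Eq.~(\ref{largek}).} The Debye expansions give $R_a(a\zeta)=e^{2a\eta(\zeta)}[1+O(1/a)]$ for fixed $\zeta>0$, and $\eta$ is increasing. For $N=4k-2$ and $\zeta<\zeta_0$, we get $g_N(a,a\zeta)\to0$, so $x_k^{(4k-2)}>a\zeta$ for large $k$. For $N=4k-1$ and $\zeta_0<\zeta<1$, Eq.~(\ref{ell}) shows that $g_N(a,a\zeta)\to\infty$, so $x_k^{(4k-1)}<a\zeta$ for large $k$. In both cases $a/2k\to1$. By Eq.~(\ref{chain}), $x_k^{(N)}/2k\to\zeta_0$ uniformly in $N$.

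\emph{The spectrum at the EP3.} Let $N=4k-1$, so that $a=2k$. The trace
\begin{equation}
\mathrm{tr}\,h^2=2(N-1)J^2-\frac{N(N^2-1)}{12}F^2
\end{equation}
is negative when $s=x^2/4$ is below $s_a=a(2a-1)/12$. We show that the EP3 has $s<s_a$ for $N\ge7$.

For $N=7$, direct expansion gives $Q(0,x)=4s^3-10s^2+24s-36$, which changes sign between $s=0$ and $s_4=7/3$. For $a\ge6$, Eqs.~(\ref{ell}) and (\ref{Rasy}) give, at $s=s_a$,
\begin{equation}
g_N(a,x)=\frac{R_a\ell(a)}{\pi}>2b_a\ln\frac{60}{11},\qquad b_a=\frac{s_a^{\,a}}{a!\,(a-1)!}.
\end{equation}
Here $b_6>0.32$ and $\ln(60/11)>1.6$. Moreover, $b_{a+1}/b_a>(1+1/a)^{2a}/6\ge(7/6)^{12}/6>1$. Hence $g_N(a,x)>1$ at $s=s_a$, and the EP3 occurs at a smaller $s$.

\emph{Derivation of Eq.~(\ref{PT}).} Fix $\varepsilon=a^3F/J$, and put $z=a^2(2-E/J)$ and $\xi_j=(j-a)/a$. The eigenvalue equation becomes
\begin{equation}
-a^2(\psi_{j+1}-2\psi_j+\psi_{j-1})-i\varepsilon\xi_j\psi_j=z\psi_j .
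\end{equation}
Up to $\xi\to-\xi$, this is the central difference scheme with step $1/a$ for the problem of Ref.~\cite{ST}. Start it with $\psi_0=0$ and $\psi_1=1/a$. By the standard convergence of this scheme for initial value problems, $\psi_{N+1}(z)$ tends locally uniformly in $z$ to the characteristic function of that problem. If $\varepsilon>\varepsilon_1$, Hurwitz's theorem gives a nonreal eigenvalue for all large $N$.

Now let $\varepsilon<\varepsilon_1$. The matrix $a^2(2-h/J)$ differs by less than $\varepsilon$ in norm from a Hermitian matrix with eigenvalues $z_n=4a^2\sin^2(n\pi/4a)$. Its spectrum therefore lies in the disks of radius $\varepsilon$ about the $z_n$. These centers are symmetric about $2a^2$ and satisfy $z_{n+1}-z_n\ge2n+1$ for $n\le N/2$. Thus all the disks are isolated, except for a bounded number at the two band edges. Each isolated disk contains one eigenvalue, which is real by conjugation symmetry.

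Up to $E\to-E$, the remaining eigenvalues lie in a bounded set of $z$ that does not depend on $N$. By Hurwitz's theorem, each of them is, for large $N$, the only eigenvalue near a simple real zero of the limiting function, so it too is real. Statement (iv) of the classification now gives $a^3F_{c_1}/J\to\varepsilon_1$, which is Eq.~(\ref{PT}).

\end{document}
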